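# Staus, Stops and the Higgs Mass Bound on Loop-Induced Higgs Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ATLAS and CMS experiments are measuring the couplings of the 125 GeV Higgs boson to photons and gluons with increasing precision. In the Minimal Supersymmetric Standard Model, strongly mixed sfermions modify both couplings, and the size of the effect is usually limited by demanding a long-lived vacuum. We show that the Higgs mass limits it with no assumption about the vacuum. For sleptons with arbitrary flavor mixing and phases, we obtain in closed form the largest diphoton amplitude compatible with a given shift of the Higgs mass, and we exhibit a spectrum that attains it. The same argument gives the smallest accompanying reduction of the Higgs self-coupling. We then determine the exact range of the two couplings in the presence of stops and sleptons, bound the stop effect on gluon fusion independently of the heavier stop mass, and derive a bound for arbitrary squark soft terms. The results hold at one loop, in the decoupling and gaugeless limits.

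## I. Introduction

The ATLAS and CMS experiments have combined their measurements of the 125 GeV Higgs boson and find properties close to those predicted by the Standard Model (SM) [1]. The couplings to photons and gluons arise at one loop, so they are sensitive to new particles even if these escape direct searches. It is therefore important to know how far the ratios $\kappa_{\gamma,g}=1+\delta\kappa_{\gamma,g}$ of these couplings to their SM values can move in the Minimal Supersymmetric Standard Model (MSSM).

Carena, Gori, Shah, Wagner and Wang [2] studied this question numerically in four scenarios with light staus and stops. They found diphoton enhancements of up to about 50% when vacuum stability is imposed, larger ones when it is dropped, and sizable stop effects in gluon fusion. The stability limit on staus comes from numerical tunneling calculations for a single flavor [3]. Using it, Endo, Kitahara and Yoshinaga showed that $\delta\kappa_\gamma>4\%$ requires a stau below 200–220 GeV [4].

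For stops, Fan and Reece obtained the range of $\kappa_g$ at fixed mass eigenvalues [5]. Its lower end diverges as the heavier stop mass grows, and large negative shifts have again been constrained through vacuum decay [6]. The Higgs mass and rates have been analyzed together for flavor-conserving stops in Refs. [2,7].

Stability limits depend on the potential far from our vacuum. They can be relaxed by additional sfermion self-interactions, which leave the one-loop Higgs couplings unchanged. In this article we use only the potential near our vacuum. It is known that stau mixing lowers the Higgs mass [2,8]. We show that a given diphoton enhancement has a minimum cost in Higgs mass, and we find this minimum over all slepton mass matrices. To our knowledge, neither this optimal bound nor the general squark bound derived below has appeared before.

In Sec. II we derive the bounds for sleptons. Sec. III treats gluon fusion, first for stops and then for general squark mass matrices. In Sec. IV we compare with the stability limits, which remain numerically stronger in part of the parameter space, and discuss the accuracy of our approximations. Sec. V contains our conclusions.

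## II. Mixed Sleptons and the Diphoton Rate

### A. Higgs Mass and Loop Amplitudes

We work in the decoupling limit, with one light Higgs field $h$ of expectation value $v=246$ GeV, and set $w=h^2/v^2$. For each type of charged sfermion, the $6\times6$ squared-mass matrix is

$$
\mathcal M(w)=\mathcal M_{\rm soft}+w\Delta+\sqrt w\,X,\qquad X=\begin{pmatrix}0&C\\ C^\dagger&0\end{pmatrix}. \tag{1}
$$

Here $\mathcal M_{\rm soft}$ and $\Delta$ are block diagonal in the left- and right-handed fields. The matrix $C$ contains the trilinear and $\mu$ terms and is an arbitrary complex $3\times3$ matrix.

In the sfermion loops we neglect the electroweak gauge couplings of the Higgs (the gaugeless limit) and all fermion masses except $m_t$. Then $\Delta=0$ for sleptons and down squarks. For up squarks, $\Delta$ is $m_t^2$ times the projector on $\tilde t_L$ and $\tilde t_R$.

Let $D=\mathcal M_{\rm soft}+\Delta$, and let the physical masses lie between $m>m_h/2$ and $M$. Reversing the sign of the right-handed fields reverses the sign of $X$, so

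$$
m^2\le D\pm X\le M^2 . \tag{2}
$$

All the quantities we need follow from the function

$$
L(t,w)=\ln\det\,[\,t+\mathcal M(w)\,].
$$

A prime will denote $\partial/\partial w$ at $w=1$. The one-loop potential is $V=(N_c/16\pi^2)\int_0^\infty t\,L\,dt$, where $N_c$ is the number of colors. At the minimum of the full potential, $m_h^2=4V''/v^2$ and $\partial_h^3V=(12V''+8V''')/v^3$. The corrections to the Higgs mass and to the zero-momentum self-coupling $\kappa_\lambda=v\,\partial_h^3V/(3m_h^2)$ are therefore

$$
\delta m_h^2=\frac{N_c}{4\pi^2v^2}\int_0^\infty t\,L''\,dt,\qquad
\delta\kappa_\lambda=\frac{N_c}{6\pi^2v^2m_h^2}\int_0^\infty t\,L'''\,dt. \tag{3}
$$

The scalar loop function for an on-shell Higgs boson [9], normalized to one for heavy scalars, is

$$
F(m^2)=\frac{3(\arcsin^2\!\sqrt\zeta-\zeta)}{\zeta^2},\qquad \zeta=\frac{m_h^2}{4m^2}.
$$

Its Feynman parameter representation is $F(m^2)/m^2=\langle 1/(t+m^2)\rangle$, where

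$$
\langle f\rangle=24\int_0^1dy\int_0^{1-y}dz\;yz\,f(-yz\,m_h^2)
$$

is an average with positive weight over $-m_h^2/4\le t\le0$. Photons and gluons couple diagonally to the mass eigenstates, so each sfermion type enters the amplitudes through $\sum_n\mathcal M'_{nn}F(m_n^2)/m_n^2=\langle L'\rangle$. In the normalization of Ref. [2],

$$
A_{\gamma\gamma}=-13+\frac23\sum_{\rm types}N_cQ^2\langle L'\rangle,\qquad
A_{gg}=4+\sum_{\rm squark\ types}\langle L'\rangle, \tag{4}
$$

where the first terms are the approximate SM values.

For $t>-m^2$, let $\rho_1\ge\rho_2\ge\rho_3$ be the singular values of $(t+D_L)^{-1/2}C\,(t+D_R)^{-1/2}$. In statistics these are known as canonical correlations [10]. By Eq. (2) they are smaller than one. We define

$$
r_i(t)=\frac{\rho_i^2}{1-\rho_i^2},\qquad P_i=\int_0^\infty t\,r_i^2\,dt.
$$

If $\Delta=0$, then $L=\sum_i\ln(1-w\rho_i^2)$ up to a term independent of $w$, and

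$$
L'=-\sum_i r_i,\qquad L''=-\sum_i r_i^2,\qquad L'''=-2\sum_i r_i^3. \tag{5}
$$

Thus sleptons always raise $\kappa_\gamma$ and lower both $m_h$ and $\kappa_\lambda$. The amplitude involves the $r_i$ at $t\le0$, while the potential involves them at $t\ge0$. We now relate the two regions.

### B. Comparison with Maximally Mixed Pairs

The problem $X\psi=\rho\,(t+D)\psi$ has eigenvalues $\pm\rho_i$. It can be rewritten as

$$
X\psi=\sigma K_t\psi,\qquad K_t=1+\frac{D-X-m^2}{t+m^2},\qquad \sigma=\frac{(t+m^2)\rho}{1-\rho}.
$$

By Eq. (2), $K_t$ is positive and nonincreasing in $t$. The Courant–Fischer principle gives

$$
\sigma_i(t)=\max_{\dim S=i}\ \min_{\psi\in S}\frac{\psi^\dagger X\psi}{\psi^\dagger K_t\psi}.
$$

Since $\sigma_i\ge0$, the numerator is nonnegative on a maximizing subspace. Using that subspace at a larger $t$ shows that $\sigma_i(t)$ is nondecreasing.

The same argument applies to $\bar\sigma_i=(t+M^2)\rho_i/(1+\rho_i)$, with the positive and nondecreasing matrix $1-(M^2-D-X)/(t+M^2)$ in place of $K_t$. It shows that $\bar\sigma_i$ is nonincreasing. Since

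$$
r_i=\frac{\sigma_i^2}{(t+m^2)(t+m^2+2\sigma_i)}=\frac{\bar\sigma_i^2}{(t+M^2)(t+M^2-2\bar\sigma_i)}, \tag{6}
$$

it follows that

$$
(t+m^2)^2r_i\ \text{ is nondecreasing},\qquad (t+M^2)^2r_i\ \text{ is nonincreasing}. \tag{7}
$$

For a maximally mixed pair with squared masses $m^2$ and $km^2$, the quantity $\sigma=(k-1)m^2/2$ is constant, and $r$ equals

$$
\hat r(t,k)=\frac{(k-1)^2m^4}{4(t+m^2)(t+km^2)}.
$$

Its average is

$$
\varepsilon(k)\equiv\langle\hat r\rangle=\frac{k-1}{4}\left[F(m^2)-\frac{F(km^2)}{k}\right]. \tag{8}
$$

For a general mass matrix, set $k_i=1+2\sigma_i(0)/m^2$. The first expression in Eq. (6) increases with $\sigma_i$, so

$$
r_i(t)\le\hat r(t,k_i)\quad(t\le0),\qquad r_i(t)\ge\hat r(t,k_i)\quad(t\ge0). \tag{9}
$$

Any slepton spectrum can therefore be replaced by independent maximally mixed pairs that give at least as large an amplitude at no greater cost in Higgs mass.

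It remains to find the best way to share the amplitude among the pairs. For $k>1$ and $t>-m^2$,

$$
\partial_k\hat r=\frac{m^4(k-1)\,[2t+(k+1)m^2]}{4(t+m^2)(t+km^2)^2}>0,
$$

$$
\partial_t\partial_k\ln\partial_k\hat r=\frac{2m^2}{(t+km^2)^2}-\frac{2m^2}{[2t+(k+1)m^2]^2}>0.
$$

The first inequality and Eq. (8) show that $\varepsilon$ increases from $0$ to $\infty$. The second shows that $\partial_k\hat r(s,k)/\partial_k\hat r(t,k)$ is nonincreasing in $k$ whenever $s\le0\le t$. Averaging over $s$, the same is true of $\partial_k\varepsilon/\partial_k\hat r(t,k)$. Hence, for each $t\ge0$, $\hat r$ is an increasing convex function of $\varepsilon$, and so are $\hat r^2$ and $\hat r^3$.

Let $C$ have rank at most $N$, so that at most $N$ of the $r_i$ are nonzero. Define $k$ by $\sum_i\langle r_i\rangle=N\varepsilon(k)$. The first part of Eq. (9) gives $N\varepsilon(k)\le\sum_{i\le N}\varepsilon(k_i)$. The second part and Jensen's inequality then give

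$$
\sum_i r_i(t)^n\ \ge\ \sum_{i\le N}\hat r(t,k_i)^n\ \ge\ N\,\hat r(t,k)^n,\qquad t\ge0,\quad n=2,3. \tag{10}
$$

### C. The Largest Diphoton Enhancement

The integrals of the right-hand side are elementary. Write $\hat r=(k-1)m^2(u_1-u_2)/4$, with $u_1=1/(t+m^2)$ and $u_2=1/(t+km^2)$, and use

$$
(u_1-u_2)^3=u_1^3-u_2^3-\frac{3(u_1-u_2)^2}{(k-1)m^2}.
$$

One finds $\int_0^\infty t\,\hat r^2dt=m^4\Phi(k)$ and $\int_0^\infty t\,\hat r^3dt=m^4\Psi(k)$, where

$$
\Phi(k)=\frac{(k^2-1)\ln k-2(k-1)^2}{16},\qquad \Psi(k)=\frac{(k-1)^4}{128\,k}-\frac34\,\Phi(k). \tag{11}
$$

Both functions increase with $k$.

Combining Eqs. (3)–(5) and (10) gives our main result. *Consider any slepton mass matrix with all masses at least $m$ and with left-right mixing of rank at most $N$. Write its contribution to the diphoton coupling as*

$$
\delta\kappa_\gamma=\frac{2}{39}\,N\,\varepsilon(k). \tag{12}
$$

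*Then its contributions to the Higgs mass and self-coupling obey*

$$
\boxed{\ \delta m_h^2\le-\frac{N\,m^4\,\Phi(k)}{4\pi^2v^2},\qquad \delta\kappa_\lambda\le-\frac{N\,m^4\,\Psi(k)}{3\pi^2v^2m_h^2}\ } \tag{13}
$$

Neither inequality can be improved. Both are equalities for $N$ pairs with diagonal entries $(k+1)m^2/2$ and off-diagonal entries $(k-1)m^2/2$. The case $N=1$ contains the light stau scenario, and $N=3$ covers all soft terms.

Let $m_0$ be the Higgs mass predicted when the slepton loop is omitted. It may be taken from a calculation of any order in the top and strong couplings. The largest possible $\delta\kappa_\gamma$ is then given by Eq. (12), with $k$ fixed by

$$
N\,m^4\,\Phi(k)=4\pi^2v^2\,(m_0^2-m_h^2). \tag{14}
$$

Some values are listed in Tab. I. For stops at the TeV scale, Ref. [8] quotes a maximal Higgs mass of about 130 GeV. With this value, a stau pair above 95 GeV can increase the diphoton width by at most a factor $1.34^2\simeq1.8$, whatever sfermion self-interactions stabilize the vacuum.

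| $m$ (GeV) | $N=1$, $m_0=126$ | $N=1$, $m_0=127$ | $N=1$, $m_0=130$ | $N=1$, $m_0=135$ | $N=3$, $m_0=130$ |
|---|---|---|---|---|---|
| 95 | 18 | 23 | 34 | 46 | 66 |
| 200 | 4.2 | 5.6 | 8.1 | 11 | 16 |
| 400 | 1.3 | 1.7 | 2.5 | 3.4 | 4.8 |

*Table I. Largest slepton contribution to $\delta\kappa_\gamma$, in percent, from Eqs. (12) and (14) with $m_h=125$ GeV. The values of $m_0$ are in GeV.*

A simpler form of the bound will also be useful. By Eq. (7), $r_i(t)$ lies above $r_i(0)m^4/(t+m^2)^2$ for $t\ge0$ and below it for $t\le0$. Hence $P_i\ge r_i(0)^2m^4/6$, and

$$
\langle r_i\rangle\le\frac{\sqrt{6P_i}}{\bar m^2},\qquad \bar m\equiv m\,(1-\zeta). \tag{15}
$$

This step does not require $\Delta=0$. For sleptons, the Cauchy–Schwarz inequality turns it into

$$
\delta\kappa_\gamma\le\frac{4\pi\sqrt6}{39}\,\frac{v\sqrt{N(m_0^2-m_h^2)}}{\bar m^2}. \tag{16}
$$

If the masses of the extremal pairs are raised at fixed $\delta m_h^2$, their amplitude therefore goes continuously to zero. So every positive value of $\delta\kappa_\gamma$ below the maximum is also attained.

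The second inequality in Eq. (13) does not involve $m_0$, so it remains useful in extensions that raise the tree-level Higgs mass. For example, a single stau pair above about 750 GeV can give $\delta\kappa_\gamma=5\%$ only together with $\delta\kappa_\lambda\lesssim-2$.

## III. Gluon Fusion and Squark Mixing

Up squarks differ from sleptons because they can also raise the Higgs mass. We combine their loop with the top loop into the convergent integral

$$
m_t^4\,J=\int_0^\infty t\left[L''+\frac{2m_t^4}{(t+m_t^2)^2}\right]dt. \tag{17}
$$

Let $m_*^2$ contain the tree-level squared mass and all corrections other than the one-loop top and sfermion terms. Let $P_e$ and $P_d$ denote $\sum_iP_i$ for sleptons and down squarks. By Eqs. (3) and (5), the measured Higgs mass requires

$$
P_e+3P_d=3m_t^4\,(J-J_0),\qquad J_0=\frac{4\pi^2v^2(m_h^2-m_*^2)}{3m_t^4}. \tag{18}
$$

In particular $J\ge J_0$. For illustration we shall take $m_*=m_Z$ and a running mass $m_t=150$ GeV, which give $J_0\simeq11.5$.

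### A. Stop Effects

We first assume, as in Ref. [2], that the stops do not mix with the other flavors. Set $a=m_{\tilde t_1}^2$, $b=m_{\tilde t_2}^2$ and $\eta=(|X_t|^2-a-b)/b$, where $m_tX_t$ is the off-diagonal entry of the stop mass matrix. The determinant is quadratic in $w$ with leading coefficient $m_t^4$, so

$$
L'=\frac{m_t^2\,(2t-\eta b)}{(t+a)(t+b)},\qquad L''=\frac{2m_t^4}{(t+a)(t+b)}-L'^2. \tag{19}
$$

Integration reproduces the standard one-loop result [11],

$$
J=\ln\frac{ab}{m_t^4}+\frac{2|X_t|^2}{b-a}\ln\frac ba-|X_t|^4\,\frac{(a+b)\ln(b/a)-2(b-a)}{(b-a)^3}. \tag{20}
$$

We can now describe all the couplings that stops and sleptons can produce when the other squarks have no left-right mixing. Fix the two stop masses and the lower limit $m$ on the slepton masses. The allowed stop mixings are those with $2m_t|X_t|\le b-a$ [5] and $J\ge J_0$. For each of them,

$$
\delta\kappa_g=\tfrac14\langle L'\rangle,\qquad
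0\le\delta\kappa_\gamma+\frac{32}{117}\,\delta\kappa_g\le\frac{2}{39}N\varepsilon(k),\qquad
Nm^4\Phi(k)=3m_t^4(J-J_0). \tag{21}
$$

By Sec. II C, this is exactly the closure of the attainable region. Since $\delta\kappa_g$ is linear in $|X_t|^2$, the quantity $J-J_0$ is a downward parabola in $\delta\kappa_g$. For a fixed slepton contribution, the two sides of the parabola give the two branches of $A_t$ found in Ref. [2].

The heavier stop mass can be eliminated from the bound. At fixed $a$ and $\eta$, Eqs. (17) and (19) give

$$
\frac{\partial J}{\partial b}=-2\int_0^\infty\frac{t\,dt}{(t+a)(t+b)^2}+2(\eta+2)\int_0^\infty\left(\frac{t+b}{t+a}\right)^2\frac{t^2(2t-\eta b)}{(t+b)^5}\,dt. \tag{22}
$$

Suppose that $\eta\ge6$. In the second integral, the first factor is positive and nonincreasing, and the second changes sign once, from negative to positive. Replacing the first factor by its value at the sign change can only increase the integral. What remains is proportional to

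$$
\int_0^\infty\frac{t^2(2t-\eta b)}{(t+b)^5}\,dt=\frac{6-\eta}{12\,b}\le0.
$$

Thus $J$ decreases with $b$, and it is bounded by the limit of Eq. (20) as $b\to a$:

$$
J_0\le J\le2\ln\frac{a}{m_t^2}+6-\frac{(\eta-4)^2}{6}.
$$

For every value of $m_{\tilde t_2}$ we conclude that

$$
\eta\le\eta_{\max}=\max\left\{6,\ 4+\sqrt{6\,[\,6+2\ln(a/m_t^2)-J_0\,]}\right\}, \tag{23}
$$

where the second entry is omitted if it is not real. Bounding Eq. (19) over $-m_h^2/4\le t\le0$ gives

$$
-(\eta_{\max}+2\zeta)\,\frac{m_t^2}{4\bar m^2}\le\delta\kappa_g\le\frac{m_t^2}{2\bar m^2}, \tag{24}
$$

with $\zeta$ and $\bar m$ evaluated at $m=m_{\tilde t_1}$. For $m_{\tilde t_1}\gg m_t$ the lower bound is approached by stops with equal soft masses, for which $b/a\to1$. With our illustrative inputs, $m_{\tilde t_1}\ge1.25$ TeV implies $-3.0\%\lesssim\delta\kappa_g\lesssim0.7\%$ for any mixing and any heavier stop mass.

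### B. Arbitrary Squark Soft Terms

We now allow any flavor mixing and phases in both squark sectors. Let $m$ be a lower limit on all squark masses and $M$ an upper limit on the up-squark masses. For the up squarks put $R=(t+D+X)^{-1}$. Using $\mathcal M'=\Delta+X/2$ and $\mathcal M''=-X/4$, and noting that the terms without an explicit $\Delta$ are those of Eq. (5), we obtain

$$
L'={\rm Tr}\,R\Delta-\sum_ir_i,\qquad
L''=-\sum_ir_i^2-{\rm Tr}\,RXR\Delta-{\rm Tr}\,(R\Delta)^2. \tag{25}
$$

Since $\Delta/m_t^2$ is a projector of rank two, Eq. (2) implies

$$
\frac{2m_t^2}{t+M^2}\le{\rm Tr}\,R\Delta\le\frac{2m_t^2}{t+m^2},\qquad {\rm Tr}\,(R\Delta)^2\ge\frac{2m_t^4}{(t+M^2)^2}. \tag{26}
$$

To treat the mixed term, rescale and rotate the left- and right-handed fields separately, so that $t+D$ becomes the identity and $C$ becomes ${\rm diag}(\rho_i)$. The matrix $\Delta$ remains block diagonal and nonnegative. On the $i$-th pair,

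$$
R=\frac1{1-\rho_i^2}\begin{pmatrix}1&-\rho_i\\-\rho_i&1\end{pmatrix},
$$

and the diagonal entries of $-RXR$ are $2r_i$ times those of $R$. Therefore

$$
-{\rm Tr}\,RXR\Delta\le2r_1\,{\rm Tr}\,R\Delta\le\frac{4m_t^2\,r_1}{t+m^2}. \tag{27}
$$

We bound the integral of this term with the second part of Eq. (7). Integration by parts gives

$$
\int_0^\infty t\,r_1\left[\frac{3M^2}{(t+M^2)^2}-\frac1{t+M^2}\right]dt
=\int_0^\infty(t+M^2)^2r_1\,\frac{d}{dt}\frac{t^2}{(t+M^2)^3}\,dt\ \ge0 .
$$

Hence

$$
\int_0^\infty\frac{t\,r_1\,dt}{t+m^2}\le\int_0^\infty t\,r_1\frac{3M^2}{(t+M^2)^2}\,dt+\int_0^\infty t\,r_1\left[\frac1{t+m^2}-\frac1{t+M^2}\right]dt.
$$

Applying the Cauchy–Schwarz inequality with measure $t\,dt$ to each term, we find

$$
\int_0^\infty\frac{t\,r_1\,dt}{t+m^2}\le\frac{\xi}{2}\sqrt{P_1},\qquad
\xi=\sqrt6+2\left[\frac{M^2+m^2}{M^2-m^2}\ln\frac{M^2}{m^2}-2\right]^{1/2}. \tag{28}
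$$

Eqs. (17) and (25)–(28) now give

$$
m_t^4J\le2m_t^4\ln\frac{M^2}{m_t^2}+2\xi m_t^2\sqrt{P_1}-\sum_{i=1}^3P_i.
$$

We label the down-squark quantities by $i=4,5,6$, insert Eq. (18) and complete the square:

$$
\left(\sqrt{P_1}-\xi m_t^2\right)^2+\sum_{i=2}^6P_i+\frac{P_e}{3}\le m_t^4\,\Omega,\qquad
\Omega=\xi^2+2\ln\frac{M^2}{m_t^2}-J_0. \tag{29}
$$

The Cauchy–Schwarz inequality then gives $\sum_{i=1}^6\sqrt{P_i}\le m_t^2(\xi+\sqrt{6\Omega})$. Together with Eqs. (15), (25) and (26), this proves that *for arbitrary soft terms*

$$
\boxed{\ \frac{m_t^2}{2M^2}-\frac{m_t^2}{4\bar m^2}\left(\sqrt6\,\xi+6\sqrt\Omega\right)\le\delta\kappa_g\le\frac{m_t^2}{2\bar m^2}\ } \tag{30}
$$

The allowed suppression grows only as the square root of $\ln M$. For $m=1.25$ TeV and $M=2.5$ TeV, our illustrative inputs give $\delta\kappa_g\gtrsim-11\%$. Eq. (29) also gives $P_e\le3m_t^4\Omega$, which may replace the right-hand side of Eq. (14).

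The lower bound in Eq. (30) is asymptotically optimal for heavy, nearly degenerate squarks, where $\xi\to\sqrt6$. To see this, take equal diagonal masses and flavor-diagonal mixing, with $|C_{ii}|^2=(6+\sqrt\Omega)\,m_t^2m^2$ for the stops and $|C_{ii}|^2=\sqrt\Omega\,m_t^2m^2$ for the other five flavors. At leading order in $m_t/m$, this spectrum satisfies Eq. (18) with $P_e=0$ and gives $\delta\kappa_g=-(4+6\sqrt\Omega)\,m_t^2/4m^2$. We do not claim optimality for widely split spectra.

## IV. Comparison with Vacuum Stability

The 50% enhancement of Ref. [2], at $m=95$ GeV, corresponds to $k\simeq15$. By Eq. (13) it lowers the Higgs mass by at least 1.8 GeV. Similarly, $\delta\kappa_\gamma\ge4\%$ from one stau pair requires $m\lesssim205$, 240 and 360 GeV for $m_0=126$, 127 and 135 GeV, to be compared with the 200–220 GeV of Ref. [4].

For a single flavor, the two constraints therefore coincide when $m_0-m_h$ is about 1–2 GeV. The Higgs mass bound is stronger below this value. Above it, the stability limit is stronger, provided that the MSSM potential holds at large field values. For three flavors, Eq. (14) divides the available shift among the pairs. Our bound then improves on three copies of the single-flavor stability limit up to $m_0-m_h\simeq3$–$5$ GeV. In any application, $m_0$ should include its theoretical uncertainty, which is typically 0.5–1.5 GeV [12].

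The inequalities above are exact for the one-loop expressions in Eqs. (3) and (4), but the omitted gauge corrections matter for light staus. The effect of the $D$-terms can be bounded by the same method. For one stau pair and $\tan\beta>1$ they give $0\le\Delta\le d$, with $d\simeq(47\ {\rm GeV})^2$. By Eq. (25) they reduce the diphoton enhancement. In the potential, mixing increases ${\rm Tr}(R\Delta)^2$, because it multiplies the diagonal entries of $R$ by $1+r_1$. Eqs. (27) and (28) hold with $d$ in place of $m_t^2$. If $m_0$ now denotes the Higgs mass at zero stau mixing, it follows that

$$
P_e-2\xi d\sqrt{P_e}\le4\pi^2v^2(m_0^2-m_h^2), \tag{31}
$$

with $\xi$ evaluated at the two stau masses. For $M=5m$ and $m_0=130$ GeV, this relaxes the bound on $\sqrt{P_e}$ by about 20%. The relative effect is larger for smaller $m_0$.

We have not included the momentum dependence of the self-energies, which is of the same order as the $D$-terms. Chargino loops and mixing with the heavy Higgs boson are separate contributions to the rates. Higher orders are also known to be important in the stop contribution to $m_h$, so the numerical examples of Sec. III are only indicative.

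## V. Conclusions

Left-right sfermion mixing modifies the Higgs couplings to photons and gluons, and it modifies the Higgs potential through the same functions $r_i(t)$. Their monotonicity leads to bounds that require no assumption about vacuum stability or flavor structure.

For sleptons the result is optimal. Identical, maximally mixed pairs give the largest diphoton amplitude for a given shift of the Higgs mass, and also for a given shift of the self-coupling. With stops included, Eq. (21) gives the complete attainable range of $\kappa_g$ and $\kappa_\gamma$, which had been explored through benchmark scenarios. The stop effect on gluon fusion is bounded independently of the heavier stop mass, and Eq. (30) gives a bound for all squark soft terms.

A future diphoton excess due to sleptons would therefore imply an upper limit on the lightest slepton mass, even in models whose vacuum is stabilized by new sfermion interactions. Once that mass is known, it would also imply a definite minimum reduction of the Higgs self-coupling by the slepton loop.
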